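\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathcal X_g}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\flute}{flat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fto}{\xrightarrow{\flute(\overline\Omega)}}
\allowdisplaybreaks

\begin{document}

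\title[Fractional vortices at every penalization scale]{Fractional Ginzburg--Landau vortices at every penalization scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Ginzburg--Landau functionals driven by the fractional $s$-gradient as $s\to1^-$ and the penalization length $\e\ge0$ vanishes, with no relation between the two parameters and no $L^\infty$ constraint. In every dimension, the energies divided by $(1-\e^{2-2s})/(2-2s)$ are equi-coercive and $\Gamma$-converge to $2\pi$ times the mass of integral cycles of codimension two. In the plane we find the next term of the $\Gamma$-expansion. It consists of the Bethuel--Brezis--H\'elein renormalized energy and of a core energy, which interpolates between the classical one and an explicit constant. The proof also shows that $x/|x|$ is a strictly minimizing $s$-harmonic map from the plane to the circle for every $s\in(0,1)$.
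\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical framework}

For a potential $F\ge0$ vanishing on the unit circle $\Sp$, a length $\tau>0$, an open set $B\subset\R^n$ and $v\in H^1(B;\R^2)$, let
\[
\GL^F_\tau(v;B)=\int_B|Dv|^2+\frac{F(v)}{\tau^2}\di x .
\]
The standard potential is $W(z)=(1-|z|^2)^2$. As $\tau\to0^+$, the Jacobians of maps with energy $O(|\log\tau|)$ concentrate on integral currents of dimension $n-2$, and each unit of mass costs $2\pi|\log\tau|$ \cite{JS,ABO}. For $n=2$ the term of order one is known as well \cite{BBH,AP}. It is the sum of a \emph{renormalized energy}, which determines where the vortices sit, and of one \emph{core energy} for each vortex. With $U(x)=x/|x|$, the latter is
\begin{equation}\label{eq:core}
\gamma_F=\lim_{R\to\infty}\big(I_F(R)-2\pi\log R\big),\qquad
I_F(R)=\min\big\{\GL^F_1(v;B_R):v=U\text{ on }\partial B_R\big\}.
\end{equation}
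We write $\gamma=\gamma_W$.

\subsection{Fractional framework}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded connected open set with Lipschitz boundary. Fix $g\in H^1(\R^n;\R^2)$ with $|g|=1$ in a neighborhood of $\partial\Omega$, and set
\[
H^s_g=\{u\in H^s(\R^n;\R^2):u=g\text{ in }\R^n\setminus\Omega\},\qquad s\in(0,1).
\]
Let $I_{1-s}$ be the Riesz potential, with symbol $|\xi|^{s-1}$. The fractional gradient and Jacobian are $D^su=DI_{1-s}u$ and $\jac^s(u)=\jac(I_{1-s}u)$. For $\e\in[0,1)$ we consider
\begin{equation}\label{eq:E}
E_{s,\e}(u)=\int_{\R^n}|D^su|^2\di x+\frac1{\e^{2s}}\int_\Omega W(u)\di x,\qquad u\in H^s_g .
\end{equation}
When $\e=0$, the last term is $0$ if $|u|=1$ in $\Omega$ and $+\infty$ otherwise.

Alicandro, Braides, Solci and Stefani \cite[Th.~1.2]{ABSS} found the $\Gamma$-limit of $E_{s,\e}/|\log(1-s)|$ as $s\to1^-$ along the curves $\e^{2s}=(1-s)/\lambda$. They work in simply connected planar domains, with maps that satisfy a fixed $L^\infty$ bound. They ask whether this bound is needed and what happens for circle-valued maps, and they leave the case $n\ge3$ aside.

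Circle-valued maps, which correspond to $\e=0$, have since been studied in related settings. Caselli, Freguglia and Picenni \cite{CFP1,CFP2} proved, at leading order, equi-coercivity and $\Gamma$-convergence of the least energy needed to produce a given Jacobian. Badran \cite{Ba} expanded this least energy up to $o(1)$ on closed manifolds, for a fixed singular set of class $C^{1,1}$.

\subsection{Statement of the main results}

We fix \emph{arbitrary} sequences $s_k\to1^-$ and $\e_k\to0$, with $\e_k\ge0$. The factor $|\log\tau|$ is replaced by
\[
\Lambda_{s,\e}=\int_\e^1r^{1-2s}\di r=\frac{1-\e^{2-2s}}{2-2s}\le\min\Big\{|\log\e|,\frac1{2-2s}\Big\}.
\]
We write $E_k=E_{s_k,\e_k}$ and $\Lambda_k=\Lambda_{s_k,\e_k}$, so that $\Lambda_k\to\infty$. The symbol $u_k$ always denotes an element of $H^{s_k}_g$.

Let $\X$ be the class of integral $(n-2)$-cycles which are cobordant in $\overline\Omega$ to a generic level set of $g|_\Omega$, and let $\M$ denote the mass. Precise definitions, including that of flat convergence, are in Section~\ref{ss:currents}. If $n=2$, then $\X$ consists of the finite sums $\mu=\sum d_i\delta_{a_i}$ with $a_i\in\overline\Omega$, $d_i\in\mathbb Z$ and $\sum d_i=d:=\deg(g,\partial\Omega)$, and $\M(\mu)=|\mu|(\overline\Omega)$.

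\begin{theorem}[Leading order, in any dimension]\label{t:first}
Let $n\ge2$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=5ex]
\item \emph{(Compactness)} If $\sup_kE_k(u_k)/\Lambda_k<\infty$, then there is $M\in\X$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\jac^{s_k}(u_k)\fto\pi M .
\end{equation}
\item \emph{($\Gamma$-$\liminf$ inequality)} If \eqref{eq:conv} holds, then $\liminf_kE_k(u_k)/\Lambda_k\ge2\pi\M(M)$.
\item \emph{($\Gamma$-$\limsup$ inequality)} For every $M\in\X$ there are $u_k$, with $|u_k|\le1$ in $\Omega$, satisfying \eqref{eq:conv} and $\limsup_kE_k(u_k)/\Lambda_k\le2\pi\M(M)$.
\end{enumerate}
\end{theorem}

Now let $n=2$. We call $\mu=\sum_{i=1}^Nd_i\delta_{a_i}\in\X$ \emph{simple} if the $a_i$ are distinct points of the open set $\Omega$ and $|d_i|=1$. For such $\mu$, put $\R^2_\rho=\R^2\setminus\bigcup_i\overline{B_\rho(a_i)}$. Let $\D(\mu)$ be the set of maps $u$ that belong to $H^1(\R^2_\rho;\R^2)$ for all $\rho>0$, equal $g$ outside $\Omega$, have modulus one in $\Omega$, and have degree $d_i$ around $a_i$. Their renormalized energy is the monotone limit
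\[
\W(u)=\lim_{\rho\to0^+}\Big(\int_{\R^2_\rho}|Du|^2\di x-2\pi N|\log\rho|\Big)\in(-\infty,+\infty].
\]
With $\gamma_{\rm E}$ denoting Euler's constant, the cost of one vortex turns out to be
\begin{equation}\label{eq:Theta}
\Theta_{s,\e}=2\pi\Lambda_{s,\e}+\e^{2-2s}\gamma+(1-\e^{2-2s})\gamma_*,\qquad
\gamma_*=2\pi(\gamma_{\rm E}+\log2-1).
\end{equation}

\begin{theorem}[Next order, in the plane]\label{t:second}
Let $n=2$, $\mu\in\X$, $N=\M(\mu)$ and $\Theta_k=\Theta_{s_k,\e_k}$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=5ex]
\item \emph{(Compactness)} If $\jac^{s_k}(u_k)\fto\pi\mu$ and $\sup_k(E_k(u_k)-N\Theta_k)<\infty$, then $\mu$ is simple, and a subsequence of $(u_k)$ converges in $L^2(\R^2)$ to some $u\in\D(\mu)$ with $\W(u)<\infty$.
\item \emph{($\Gamma$-$\liminf$ inequality)} If $\mu$ is simple, $u\in\D(\mu)$ and
\begin{equation}\label{eq:conv2}
u_k\to u\text{ in }L^2(\R^2),\qquad \jac^{s_k}(u_k)\fto\pi\mu,
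\end{equation}
then $\liminf_k(E_k(u_k)-N\Theta_k)\ge\W(u)$.
\item \emph{($\Gamma$-$\limsup$ inequality)} If $\mu$ is simple, $u\in\D(\mu)$ and $\W(u)<\infty$, then there are $u_k$ satisfying \eqref{eq:conv2} and $\limsup_k(E_k(u_k)-N\Theta_k)\le\W(u)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Minimizers]\label{c:min}
Let $n=2$, and let $\D$ be the union of the sets $\D(\mu)$ over all simple $\mu$ with $\M(\mu)=|d|$. Then
\[
\min_{H^s_g}E_{s,\e}=|d|\,\Theta_{s,\e}+\min_\D\W+o(1)\qquad\text{as }(s,\e)\to(1,0).
\]
Along subsequences, minimizers of $E_k$ converge in $L^2(\R^2)$ to minimizers of $\W$ in $\D$.
\end{corollary}

The computation of $\gamma_*$ has a consequence for fixed $s$.

\begin{theorem}[Minimality of the vortex]\label{t:vortex}
Let $s\in(0,1)$, let $B\subset\R^2$ be a disc and let $Q=\R^4\setminus(B^c\times B^c)$. If $u\colon\R^2\to\Sp$ is measurable and $u=U$ outside $B$, then
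\[
\iint_Q\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\di x\di y\ge\iint_Q\frac{|U(x)-U(y)|^2}{|x-y|^{2+2s}}\di x\di y,
\]
with equality only if $u=U$ almost everywhere.
\end{theorem}

\subsection{Strategy of proof}

Compactness is deduced from the classical theory both in \cite{ABSS} and in \cite{CFP2}. We do the same, but with a whole family of classical energies. By a standard formula of real interpolation (see \cite{BL}), $\|D^su\|_{L^2}^2$ is a weighted integral in $t$ of
\begin{equation}\label{eq:K}
K_t(u)=\min_{z\in H^1(\R^n;\R^2)}\int_{\R^n}|Dz|^2+\frac{|z-u|^2}{t^2}\di x .
\end{equation}
We share the potential energy among the values of $t$. At level $t$ we then see a classical energy with length of order $\max\{t,\e\}$, and the average of $|\log\max\{t,\e\}|$ is exactly $\Lambda_{s,\e}$.

The levels $t\ll\e$ have total weight close to $\e^{2-2s}$, and they see the potential $W$. The levels $t\gg\e$ see the potential $(1-|z|)^2$. This explains \eqref{eq:Theta}, provided that a single map is optimal at all levels $t\gg\e$. For this we show that the core energy of $(1-|z|)^2$ is attained by a radial vortex. We adapt Mironescu's Pohozaev argument for the quotient by the radial profile \cite{Mi} (see also \cite{MPi}), and combine it with the energy splitting of \cite{LM}.

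\subsection{Comments}

If $\e^{2s}=(1-s)/\lambda$, then
\[
\Theta_{s,\e}=\pi|\log(1-s)|+\pi\log\lambda+\gamma+o(1).
\]
So Theorem~\ref{t:first} contains \cite[Th.~1.2]{ABSS} and shows that the $L^\infty$ bound is unnecessary, while Theorem~\ref{t:second} supplies the next term.

At the other extreme, $\Theta_{s,0}=\pi/(1-s)+\gamma_*$. Hence circle-valued maps have no limiting vortices at the energy scale of \cite{ABSS}. For $\e=0$, Theorem~\ref{t:first} is the counterpart, with an exterior datum, of \cite[Th.~1.1]{CFP2}. In contrast with \cite{Ba}, Theorem~\ref{t:second} allows the singularities to move with $s$. This is what locates the vortices of minimizers: for smooth data and simply connected $\Omega$, Corollary~\ref{c:min} says that they minimize the renormalized energy of \cite{BBH}. The value of $\gamma_*$ refers to the normalization in \eqref{eq:E}, since a factor $1+O(1-s)$ would change it. For $p$-harmonic maps with $p\to2^-$, see \cite{VV}. We do not address the next order when $n\ge3$.

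The minimality of $U$ for $s=1/2$ is due to Millot and Pegon \cite{MP}. We are not aware of an earlier proof for the other values of $s$. Minimality of the classical radial vortex in a disc was recently obtained in \cite{CLWY,IN}; those results are not used here.

\subsection{Organization of the paper}

Section~\ref{s:prel} collects the tools. Theorem~\ref{t:first} is proved in Section~\ref{s:first}. Section~\ref{s:vortex} computes $\gamma_*$ and proves Theorem~\ref{t:vortex}. Theorem~\ref{t:second} and Corollary~\ref{c:min} are proved in Section~\ref{s:second}.

\section{Preliminaries}\label{s:prel}

\subsection{General notation}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, use the unitary Fourier transform, and identify the target $\R^2$ with $\mathbb C$. We put $\delta=1-s$ and, except in Theorem~\ref{t:vortex}, assume $\delta<1/4$. Constants $C$ do not depend on $k$.

As $\partial\Omega$ is Lipschitz, there is a smooth compactly supported vector field, transversal to $\partial\Omega$, whose flow satisfies $\Phi_h(\overline\Omega)\subset\Omega$ for $h>0$. We fix the Lipschitz domain $A=\Phi_{-h_0}(\Omega)\supset\overline\Omega$, with $h_0>0$ so small that $|g|=1$ near $\overline A\setminus\Omega$.

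\subsection{Currents, Jacobian and flat norm}\label{ss:currents}

We refer to \cite{Fe,ABO} for currents. If $B$ is open, $\|T\|_{\flute(B)}$ is the supremum of $T(\omega)$ over smooth forms with compact support in $B$ and $\|\omega\|_\infty+\|D\omega\|_\infty\le1$. For $v$ in $H^1$ or in $W^{1,1}\cap L^\infty$, let
\[
j(v)=v_1\,\dd v_2-v_2\,\dd v_1,\qquad\jac(v)=\tfrac12\,\dd j(v).
\]
We identify $m$-forms with $(n-m)$-currents through the wedge product. The convergence \eqref{eq:conv} means that $\|\chi_\Omega\jac^{s_k}(u_k)-\pi M\|_{\flute(A)}\to0$. For $n=2$ this is the convergence used in \cite{ABSS}.

For $v,w\in H^1(B;\R^2)$ we have $\jac(v)-\jac(w)=\dd[(v_1-w_1)\dd v_2-(v_2-w_2)\dd w_1]$. This gives the well-known estimate
\begin{equation}\label{eq:jac}
\|\jac(v)-\jac(w)\|_{\flute(B)}\le C\|v-w\|_{L^2(B)}\big(\|Dv\|_{L^2(B)}+\|Dw\|_{L^2(B)}\big).
\end{equation}
The Jacobian of a circle-valued $H^1$ map vanishes, so $\jac(g)=0$ near $\overline A\setminus\Omega$.

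We need two facts from \cite{ABO03} and \cite[Sec.~5]{ABO}.
\begin{enumerate}[label=(J\arabic*),leftmargin=7ex]
\item For almost every $y$ in the unit disc, $\{g=y\}\cap\Omega$ carries an integral $(n-2)$-cycle $M_g$ with compact support in $\Omega$. Composing $g$ with the radial projection from $y$ onto $\Sp$ gives $w_g\in W^{1,1}(\Omega;\Sp)$, equal to $g$ near $\partial\Omega$, with $\jac(w_g)=\pi M_g$.
\item If $S$ is an integral $(n-1)$-current with compact support in a ball $B$, then there is $q\in W^{1,1}(B;\Sp)$ with $\jac(q)=\pi\partial S$.
\end{enumerate}
Fix one $y$ as in (J1). Two integral cycles are \emph{cobordant} in a closed set if they differ by the boundary of an integral current supported there. We let $\X$ be the class of integral cycles cobordant to $M_g$ in $\overline\Omega$.

\subsection{Ginzburg--Landau energies}

We use the potentials
\[
F_1(z)=(1-|z|)^2,\qquad F_2(z)=\min\{W(z),4F_1(z)\}.
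\]
For $m=1,2$, we have $F_1\le F_m\le W$, and $\sqrt{F_m}$ is $m$-Lipschitz. Since $F_2=W$ on the unit disc, projection onto that disc shows that $I_{F_2}=I_W$ and $\gamma_{F_2}=\gamma$.

The next two results are known for general continuous non-degenerate potentials. The first is a special case of \cite[Th.~5.5]{ABO}. The second is the $\Gamma$-expansion of \cite[Th.~5.3]{AP}, applied in a disc.

\begin{theorem}\label{t:ABO}
Let $K$ be compact with $\overline\Omega\subset K\subset A$, and let $\tau_k\to0^+$. Suppose that $z_k=g$ in $A\setminus K$ and $\GL^{F_1}_{\tau_k}(z_k;A)\le C|\log\tau_k|$. Then, along a subsequence, $\jac(z_k)\to\pi M$ in $\flute(A)$, where $M$ is an integral cycle supported in $K$ and cobordant to $M_g$ in $\overline A$. Along this subsequence,
\[
\liminf_k\frac{\GL^{F_1}_{\tau_k}(z_k;A)}{|\log\tau_k|}\ge2\pi\M(M).
\]
\end{theorem}

\begin{theorem}\label{t:AP}
Let $n=2$ and $F\in\{F_1,F_2\}$. The limit $\gamma_F$ in \eqref{eq:core} exists and is finite. If $\tau_k\to0^+$ and $\jac(z_k)\to\pi\ell\delta_a$ in $\flute(B_\rho(a))$, with $\ell\in\mathbb Z\setminus\{0\}$, then
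\[
\liminf_k\Big(\GL^F_{\tau_k}(z_k;B_\rho(a))-2\pi|\ell|\log\frac\rho{\tau_k}\Big)\ge
\begin{cases}\gamma_F&\text{if }|\ell|=1,\\+\infty&\text{if }|\ell|\ge2.\end{cases}
\]
\end{theorem}

We shall apply Theorem~\ref{t:AP} to maps which take the exterior datum only in the limit.

\begin{proposition}\label{p:GL2}
Let $n=2$, $F\in\{F_1,F_2\}$, $\tau_k\to0^+$, $\mu\in\X$ and $N=\M(\mu)$. Let $z_k\in H^1(\R^2;\R^2)$ satisfy $z_k\to g$ in $L^2(\R^2\setminus\Omega)$, $\jac(z_k)\to\pi\mu$ in $\flute(A)$, and
\[
X_k:=\|Dz_k\|^2+\tau_k^{-2}\int_AF(z_k)\di x-2\pi N|\log\tau_k|\le C .
\]
Then $\mu$ is simple. Along a subsequence, $z_k$ converges to some $u\in\D(\mu)$, strongly in $L^2(\R^2)$ and weakly in each $H^1(\R^2_\rho)$, and $\liminf_kX_k\ge\W(u)+N\gamma_F$.
\end{proposition}

\begin{proof}
Write $\mu=\sum d_i\delta_{a_i}$ with distinct $a_i$ and $d_i\neq0$. Let $\rho$ be so small that the discs $B_\rho(a_i)$ are disjoint and lie in $A$. By Theorem~\ref{t:AP}, $|d_i|=1$ and
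\[
X_k\ge\int_{\R^2_\rho}|Dz_k|^2\di x-2\pi N|\log\rho|+N\gamma_F-o(1).
\]
Also $|z_k|\to1$ in $L^2(A)$. Rellich's theorem, a diagonal argument and lower semicontinuity give the stated convergences and the inequality, with $|u|=1$ in $A$.

Test $2\jac(z_k)=\dd j(z_k)$ with a function supported in $B_\rho(a_i)$, radial about $a_i$ and equal to one near $a_i$. In the limit we find that $u$ has degree $d_i$ around $a_i$. Thus $u=e^{\mathrm i(d_i\theta_i+\phi_i)}$ in the punctured disc, where $\theta_i$ is the polar angle and $\phi_i$ is single-valued, and
\begin{equation}\label{eq:phase}
\int_{B_\rho(a_i)\setminus B_r(a_i)}|Du|^2\di x=2\pi\log\frac\rho r+\int_{B_\rho(a_i)\setminus B_r(a_i)}|\nabla\phi_i|^2\di x .
\end{equation}
Since $\W(u)<\infty$, we get $\phi_i\in H^1(B_\rho(a_i))$. If $a_i\in\partial\Omega$, then $u=g\in H^1$ in a sector with vertex $a_i$. This would make $\nabla\theta_i$ square integrable in that sector, which it is not. Hence $a_i\in\Omega$.
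\end{proof}

\subsection{The fractional energy as an average}

For $u\in L^2$, the minimum in \eqref{eq:K} is attained at $v_t=(1-t^2\Delta)^{-1}u$, and
\[
K_t(u)=\int_{\R^n}\frac{|\xi|^2}{1+t^2|\xi|^2}|\hat u|^2\di\xi,\qquad\text{while}\qquad\|D^su\|^2=\int_{\R^n}|\xi|^{2s}|\hat u|^2\di\xi .
\]
Hence $K_t(u)$ is non-increasing in $t$, and
\begin{equation}\label{eq:Kbound}
K_t(u)\le t^{-2\delta}\|D^su\|^2,\qquad K_t(u)\le t^{-2}\|u\|^2 .
\end{equation}
Let $\nu$ be the probability measure $2\delta\,t^{2\delta-1}\dd t$ on $(0,1)$, so that $\nu((0,r))=r^{2\delta}$.

\begin{lemma}\label{l:avg}
For $u\in L^2(\R^n;\R^2)$, with $\|D^su\|=\infty$ if $u\notin H^s$, we have
\[
\frac{\sin\pi\delta}{\pi\delta}\int_0^1K_t(u)\di\nu\le\|D^su\|^2\le\int_0^1K_t(u)\di\nu+\frac\delta s\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Since $\int_0^\infty t^{2\delta-1}(1+t^2)^{-1}\dd t=\pi/(2\sin\pi\delta)$, Tonelli's theorem gives
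\[
\|D^su\|^2=\frac{\sin\pi\delta}{\pi\delta}\int_0^\infty K_t(u)\,2\delta\,t^{2\delta-1}\di t .
\]
For $t>1$, use the second bound in \eqref{eq:Kbound}.
\end{proof}

Put $\sigma(t)=\max\{t,\e\}$. By Fubini's theorem and $1-\delta^{4\delta}\le4\delta|\log\delta|$,
\begin{equation}\label{eq:logavg}
\int_0^1|\log\sigma|\di\nu=\int_\e^1\nu((0,r))\frac{\dd r}r=\Lambda_{s,\e},\qquad
\int_{\delta^2}^1|\log\sigma|\di\nu\le8\delta\log^2\delta .
\end{equation}

\section{Proof of Theorem~\ref{t:first}}\label{s:first}

\subsection{Comparison with classical energies}

For $u\in H^s_g$ of finite energy and $t\in(0,1)$, define
\[
b(t)=\frac{1-2\delta}{\e\,\sigma(t)},\qquad G(t)=K_t(u)+b(t)\int_\Omega W(u)\di x,\qquad\tau_m(t)=\Big(m^2t^2+\frac1{b(t)}\Big)^{1/2}.
\]
If $\e=0$, this means $G(t)=K_t(u)$ and $\tau_m(t)=mt$. In all cases $\sigma\le\tau_1\le2\sigma$.

\begin{lemma}[Energy comparison]\label{l:energy}
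We have
\begin{equation}\label{eq:Gavg}
\int_0^1G\di\nu\le(1+C\delta^2)E_{s,\e}(u).
\end{equation}
Moreover, if $m\in\{1,2\}$ and $|z-u|\le|v_t-u|$ in $A$, then
\begin{equation}\label{eq:GGL}
\|Dv_t\|^2+\frac1{\tau_m(t)^2}\int_AF_m(z)\di x\le G(t).
\end{equation}
\end{lemma}

\begin{proof}
For $\e>0$,
\[
\int_0^1b\di\nu\le(1-2\delta)\Big(\e^{2\delta-2}+\frac{2\delta}{1-2\delta}\,\e^{2\delta-2}\Big)=\e^{-2s}.
\]
So \eqref{eq:Gavg} follows from Lemma~\ref{l:avg}. Next, by the Cauchy--Schwarz inequality,
\[
F_m(z)\le\big(m|z-u|+\sqrt{W(u)}\big)^2\le\tau_m(t)^2\big(t^{-2}|z-u|^2+b(t)W(u)\big).
\]
Integrate over $A$ and recall that $W(u)=0$ in $A\setminus\Omega$. If $\e=0$, the terms containing $W(u)$ are absent.
\end{proof}

Objects built from $(s_k,\e_k,u_k)$ carry an index $k$, which we omit when there is no ambiguity.

\begin{lemma}[Jacobian comparison]\label{l:jac}
Suppose that $E_k(u_k)\le C\Lambda_k$. Then $\chi_\Omega\jac^{s_k}(u_k)-\jac(z_k)\to0$ in $\flute(A)$ in each of the following cases:
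\begin{enumerate}[label=\rm(\alph*),leftmargin=5ex]
\item $\|Dz_k\|^2+\delta_k^{-4}\|z_k-u_k\|^2\le C/\delta_k$;
\item $z_k=(1-t_k^2\Delta)^{-1}u_k$, with $0<t_k\le\delta_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The energy bound gives $\|D^su\|^2\le C/\delta$ and $\int_\Omega W(u)\le C$. Hence $\|u\|\le C$.

\emph{Step 1.} We show that the factor $\chi_\Omega$ can be dropped. Multiplication by $\chi_\Omega$ is bounded on $H^{1/4}(\R^n)$ \cite{St}. By a cut-off and Sobolev's inequality, it is bounded on the homogeneous space $\dot H^{1/4}$. By duality and interpolation, it is bounded on $\dot H^a$, uniformly for $|a|\le1/4$. Therefore
\[
T_\zeta=(-\Delta)^{-\zeta/2}\chi_\Omega(-\Delta)^{\zeta/2},\qquad\zeta\in\mathbb C,\quad|\zeta|<\tfrac14,
\]
is a bounded holomorphic family of operators on $L^2$. By the Schwarz lemma, $T_\delta-T_0$ has norm at most $C\delta$.

If $w\in C^\infty_c(\Omega)$, then $T_\delta D^sw=D^sw$. Such maps are dense among the $H^s$ maps vanishing outside the Lipschitz domain $\Omega$, so the identity holds for $w=u-g$. It follows that
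\[
\|D^s(u-g)\|_{L^2(\R^n\setminus\Omega)}=\|(T_\delta-T_0)D^s(u-g)\|\le C\delta^{1/2}.
\]
Since $D^sg\to Dg$ in $L^2$, we obtain $\jac^{s_k}(u_k)\to\jac(g)=0$ in $L^1(A\setminus\Omega)$.

\emph{Step 2.} The multiplier $|\xi|^{-\delta}-1$ has norm at most $C\delta$ in $L^2(B_1)$. Outside $B_1$, its modulus is at most $\delta\log|\xi|\le C\delta|\xi|^{s/2}$. Estimating low frequencies in $L^\infty$ and high frequencies in $L^2$, we get
\[
\|I_\delta u-u\|_{L^2(A)}\le C\delta\big(\|u\|+\|u\|^{1/2}\|D^su\|^{1/2}\big)\le C\delta^{3/4}.
\]
In case (a), \eqref{eq:jac} now gives $\|\jac(I_\delta u)-\jac(z)\|_{\flute(A)}\le C\delta^{3/4}\delta^{-1/2}\to0$.

\emph{Step 3.} By \eqref{eq:Kbound}, the map $v_{\delta^2}$ satisfies (a). If $t/2\le t'\le t$, then \eqref{eq:jac} and \eqref{eq:Kbound} give
\[
\|\jac(v_t)-\jac(v_{t'})\|_{\flute(A)}\le CtK_{t'}(u)\le Ct^{1-2\delta}/\delta .
\]
Summing over $t=2^{-i}\delta^2$, we find $\|\jac(v_{\delta^2})-\jac(v_t)\|_{\flute(A)}\le C\delta$ for all $t\le\delta^2$. This proves case (b).
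\end{proof}

\subsection{Proof of claims (i) and (ii)}

For both claims we may pass to a subsequence along which $E_k(u_k)/\Lambda_k$ tends to a finite limit $L$. By \eqref{eq:logavg} and \eqref{eq:Gavg}, there are $t_k\in(0,\delta_k^2)$ with
\[
G_k(t_k)\le(L+o(1))|\log\sigma_k(t_k)| .
\]
Let $v_k=(1-t_k^2\Delta)^{-1}u_k$. Then $\|Dv_k\|^2+t_k^{-2}\|v_k-u_k\|^2\le C|\log t_k|$.

Fix $\zeta\in C^\infty_c(A;[0,1])$ with $\zeta=1$ near $\overline\Omega$, and set
\[
z_k=g+\zeta(v_k-g)=u_k+\zeta(v_k-u_k).
\]
We have $\|Dz_k\|\le\|Dv_k\|+C$ and $|z_k-u_k|\le|v_k-u_k|$. With $\tau_k=\tau_1(t_k)$, estimate \eqref{eq:GGL} yields
\[
\GL^{F_1}_{\tau_k}(z_k;A)\le(L+o(1))|\log\tau_k| .
\]
By Theorem~\ref{t:ABO}, along a subsequence $\jac(z_k)\to\pi M$ in $\flute(A)$, with $2\pi\M(M)\le L$. By \eqref{eq:jac},
\[
\|\jac(z_k)-\jac(v_k)\|_{\flute(A)}+\|\jac(z_k)-\jac(g)\|_{\flute(A\setminus\overline\Omega)}\le Ct_k|\log t_k|\to0 .
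\]
Hence $\supp M\subset\overline\Omega$, and \eqref{eq:conv} follows from Lemma~\ref{l:jac}(b).

Finally, $M$ and $M_g$ are cobordant in $\overline A$, so their push-forwards by $\Phi_{h_0}$ are cobordant in $\overline\Omega$. By the homotopy formula, each of the two cycles is cobordant in $\overline\Omega$ to its push-forward. Thus $M\in\X$.\qed

\subsection{Maps with polyhedral singularities}

We call a cycle $P$ \emph{regular} if the following two conditions hold. First, $P$ is a finite sum of oriented $(n-2)$-simplices of multiplicity one, which overlap only in $\mathcal H^{n-2}$-null sets. Second, $P-M_g=\partial S$ for an integral current $S$ with compact support in $\Omega$. The next approximation is standard (compare \cite{ABO}).

\begin{lemma}\label{l:dense}
Every $M\in\X$ is the flat limit of regular cycles $P_i$ with $\M(P_i)\to\M(M)$.
\end{lemma}

\begin{proof}
Pushing forward by $\Phi_h$ with $h$ small, we may assume that $M-M_g$ bounds in a compact subset of $\Omega$. By the approximation and deformation theorems \cite[4.2.20, 4.2.9]{Fe}, we may also assume that $M$ is a polyhedral cycle.

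If $n=2$, split each multiple point into nearby distinct points. If $n\ge3$, replace each simplex $\Sigma$ of multiplicity $m$ by $m$ cones over $\partial\Sigma$, with generic vertices close to the barycenter of $\Sigma$. The new simplices span distinct affine planes, so they overlap in null sets. The cycle changes by the boundary of a small current in $\Omega$, and its mass changes arbitrarily little.
\end{proof}

\begin{lemma}\label{l:map}
Let $P$ be regular. There is $u\in W^{1,1}(A;\Sp)$, equal to $g$ outside a compact subset of $\Omega$, such that $\jac(u)=\pi P$ and
\begin{equation}\label{eq:loggrowth}
\int_{\Omega\cap\{\dist(\cdot,\supp P)>r\}}|Du|^2\di x\le(2\pi\M(P)+o(1))|\log r|\qquad\text{as }r\to0^+ .
\end{equation}
If $n=2$, the extension of $u$ by $g$ belongs to $\D(P)$ and $\W(u)<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Take $q$ from (J2) in a ball $B\supset\overline A$. For a suitable choice of sign, the $1$-form $j(q)\pm2\pi S$ is closed, so it is the differential of a $BV$ function $\varphi$. Outside $\supp S$, the map $qe^{-\mathrm i\varphi}$ is locally constant. Hence $q$ has a $W^{1,1}_{\rm loc}$ phase in $B\setminus\supp S$. Cutting off this phase, we may assume that $q=1$ outside a compact subset of $\Omega$. Then $w=qw_g$ equals $g$ near $\partial\Omega$, and $\dd j(w)=2\pi P$.

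\emph{Step 2.} Regard $P$ as a closed $2$-form. Let $\mathcal N$ be the fundamental solution of $-\Delta$, and put $\beta=2\pi\,\dd^*(\mathcal N*P)$. Then $\beta\in L^1_{\rm loc}$, $\dd\beta=2\pi P$, and $\beta$ is harmonic outside $\supp P$. We claim that \eqref{eq:loggrowth} holds with $\beta$ in place of $Du$. This is clear for $n=2$, where $\beta=\sum d_i\,\dd\theta_i$.

Let $n\ge3$, let $\varrho_r$ be a standard radial mollifier supported in $B_r$, and put $\mathcal N_r=\mathcal N*\varrho_r*\varrho_r$. By the mean value property, $\beta=\beta*\varrho_r$ at distance greater than $r$ from $\supp P$. Integration by parts gives
\[
\|\beta*\varrho_r\|^2\le4\pi^2\int_{\supp P}\int_{\supp P}\mathcal N_r(x-y)\di\mathcal H^{n-2}(y)\di\mathcal H^{n-2}(x).
\]
We have $0\le\mathcal N_r\le Cr^{2-n}$, and $\mathcal N_r=\mathcal N$ outside $B_{2r}$. So the inner integral is at most $C|\log r|$. For almost every $x$, the set $\supp P$ coincides with a plane near $x$. There the inner integral equals
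\[
\frac{\omega_{n-2}}{n\,\omega_n}|\log r|+O_x(1)=\frac{|\log r|}{2\pi}+O_x(1),
\]
where $\omega_m$ is the volume of the unit ball of $\R^m$. The claim follows by dominated convergence.

\emph{Step 3.} The form $\alpha=j(w)-\beta\in L^1(\Omega)$ is closed, and it is square integrable outside some compact set $K\subset\Omega$. Choose $\zeta\in C^\infty_c(\Omega)$ with $\zeta=1$ near $K$. For small $h$, define near $\supp\zeta$
\[
\psi(x)=\int\varrho_h(y)\int_0^1\alpha(x+\lambda y)\cdot y\di\lambda\di y .
\]
Then $\dd\psi=\alpha*\varrho_h-\alpha$, and $\psi$ is square integrable on $\supp\dd\zeta$. The map $u=we^{\mathrm i\zeta\psi}$, extended by $g$, satisfies
\[
j(u)-\beta=(1-\zeta)\alpha+\zeta\,(\alpha*\varrho_h)+\psi\,\dd\zeta\in L^2(\Omega).
\]
Since $|Du|=|j(u)|$, this gives \eqref{eq:loggrowth}. For $n=2$, it also gives $\W(u)<\infty$ by \eqref{eq:phase}.
\end{proof}

\subsection{Proof of claim (iii)}

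By Lemma~\ref{l:dense} and a diagonal argument, we may assume that $M=P$ is regular. Take $u$ from Lemma~\ref{l:map} and extend it by $g$. Fix a Lipschitz function $\eta\colon[0,\infty]\to[0,1]$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty]$. Set
\[
u^r=\eta\big(\dist(\cdot,\supp P)/r\big)\,u,\qquad u^0=u .
\]
Let $L>2\pi\M(P)$. The $2r$-neighborhood of $\supp P$ has volume at most $Cr^2$. Hence, for some $r_0>0$ and all $r\in(0,r_0]$ and $r'\in[0,r]$,
\[
\|Du^r\|^2\le L|\log r|+C,\qquad\|u^r-u^{r'}\|^2+\int_\Omega W(u^r)\di x\le Cr^2 .
\]
Take $u_k=u^{\e_k}$. Testing \eqref{eq:K} with $z=u^{\sigma_k(t)}$ gives $K_t(u_k)\le L|\log\sigma_k(t)|+C$ for $t\le r_0$. By monotonicity, the same holds for all $t<1$ with a larger $C$. Lemma~\ref{l:avg} and \eqref{eq:logavg} show that $u_k\in H^{s_k}_g$ and $E_k(u_k)\le L\Lambda_k+C$.

The maps $z_k=u^{\sigma_k(\delta_k^2)}$ satisfy condition (a) of Lemma~\ref{l:jac}, and $j(z_k)\to j(u)$ in $L^1(A)$. Hence \eqref{eq:conv} holds. Since $u_k$ does not depend on $L$, the claim follows.\qed

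\section{The radial vortex}\label{s:vortex}

In this section $n=2$ and $e(v)=|Dv|^2+(1-|v|)^2$.

\subsection{The profile}

Define
\[
f(r)=r\int_0^1e^{-r\lambda}\sqrt{1-\lambda^2}\di\lambda=1-\int_0^1\frac{\lambda e^{-r\lambda}}{\sqrt{1-\lambda^2}}\di\lambda,\qquad V(x)=f(|x|)\,U(x).
\]
By the first formula, $f(r)/r$ is smooth, positive and decreasing on $[0,\infty)$. By the second, $f<1$ and $f'>0$, with $1-f=O(r^{-2})$ and $f'=O(r^{-3})$ at infinity. Moreover,
\begin{equation}\label{eq:ode}
f''+\frac{f'}r-\frac f{r^2}-f=\int_0^1\frac{\partial}{\partial\lambda}\Big(e^{-r\lambda}(1-\lambda^2)^{3/2}\Big)\di\lambda=-1 .
\end{equation}
In other words, $-\Delta V+V=U$. Integrating by parts and using $r(1-f)=f/r-(rf')'$, we find, as $R\to\infty$,
\[
\frac1{2\pi}\int_{B_R}e(V)\di x=\int_0^R(1-f)\,r\di r+o(1)=\int_0^1\frac{1-e^{-R\lambda}}\lambda\sqrt{1-\lambda^2}\di\lambda+o(1).
\]
Now $\int_0^1(1-e^{-R\lambda})\lambda^{-1}\dd\lambda=\log R+\gamma_{\rm E}+o(1)$ and $\int_0^1(\sqrt{1-\lambda^2}-1)\lambda^{-1}\dd\lambda=\log2-1$. Put $Y_R=V/f(R)$, which equals $U$ on $\partial B_R$. Since $f(R)=1-O(R^{-2})$, we obtain
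\begin{equation}\label{eq:energyV}
\int_{B_R}e(V)\di x=2\pi\log R+\gamma_*+o(1),\qquad\int_{B_R}e(Y_R)\di x=2\pi\log R+\gamma_*+o(1).
\end{equation}

\subsection{A lower bound around a zero}

\begin{lemma}\label{l:poho}
Let $v\in H^1(B_R;\R^2)$ minimize $\int_{B_R}e$ among the maps with the same trace. Then $v\in C^1(B_R)$ and $v\ne0$ almost everywhere. If $v(0)=0$ and $w=v/f$, then
\[
\int_{B_\rho}e(v)\di x\ge\int_{B_\rho}e(V)\di x-2\pi\rho f'(\rho)+2\int_{B_\rho}f^2|\partial_rw|^2\di x\qquad\text{for all }\rho<R .
\]
\end{lemma}

\begin{proof}
Let $p=v/|v|$ where $v\neq0$, and let $p$ be a fixed unit vector elsewhere. We have $(1-|z|)^2\le|z-p|^2$, with equality for $z=v$. So $v$ also minimizes $\int|Dz|^2+|z-p|^2$, and $-\Delta v+v=p$. Thus $v\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $v\in C^1$. Since $\Delta v=0$ almost everywhere on $\{v=0\}$ while $|p|=1$, that set is negligible.

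Use polar coordinates $(r,\theta)$. By \eqref{eq:ode},
\[
\Delta w+2\frac{f'}fw_r+\frac w{r^2}=\frac{|w|-1}f\,\frac w{|w|}.
\]
Consider the locally absolutely continuous function
\[
\Psi(r)=\int_0^{2\pi}|w_\theta|^2-|w|^2-r^2|w_r|^2+\frac{r^2}f(|w|-1)^2\di\theta .
\]
Multiplying the equation by $2r^2w_r$ and integrating in $\theta$, we get
\[
\Psi'(r)=\int_0^{2\pi}4r^2\frac{f'}f|w_r|^2+\Big(\frac{r^2}f\Big)'(|w|-1)^2\di\theta\ge0 .
\]
Let $J=Dv(0)/f'(0)$. Since $v\in C^1$ and $v(0)=0$, as $r\to0$ we have $w\to JU$, $w_\theta\to JU_\theta$ and $rw_r\to0$, uniformly in $\theta$. The functions $|JU|^2$ and $|JU_\theta|^2$ have the same integral. Hence $\Psi(0^+)=0$, and so $\Psi\ge0$.

Expanding $|D(fw)|^2$ and using \eqref{eq:ode} again gives
\[
e(v)-e(V)=\operatorname{div}\big((|w|^2-1)f\nabla f\big)+f^2\Big(|Dw|^2-\frac{|w|^2}{r^2}\Big)+f(|w|-1)^2 .
\]
Integrate over $B_\rho$. The origin gives no boundary term because $w$ is bounded near it. The result is
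\[
\int_{B_\rho}e(v)-e(V)\di x=\int_{\partial B_\rho}ff'(|w|^2-1)\di\mathcal H^1+\int_0^\rho\frac{f^2}r\Psi\di r+2\int_{B_\rho}f^2|w_r|^2\di x .
\]
The first term on the right is at least $-2\pi\rho f'(\rho)$, and the second is non-negative.
\end{proof}

\begin{proposition}\label{p:core}
We have $\gamma_{F_1}=\gamma_*$.
\end{proposition}

\begin{proof}
The competitor $Y_R$ gives $\gamma_{F_1}\le\gamma_*$. For the converse, we use the results of Section~\ref{s:prel} with $\Omega=B_1$, $A=B_2$ and a datum $g\in C^\infty_c$ equal to $U$ in $B_3\setminus B_{1/2}$. Let $v_R$ be a minimizer for $I_{F_1}(R)$, and let $z_R=v_R(R\,\cdot)$ in $B_1$, extended by $g$.

By Theorem~\ref{t:ABO} with $\tau=1/R$, along a sequence $R\to\infty$ the measures $\jac(z_R)/\pi$ converge to an atomic measure of total degree one and mass at most one. This measure is some $\delta_a$. By Proposition~\ref{p:GL2}, $a\in B_1$ and, along a subsequence, $z_R\to u\in\D(\delta_a)$ weakly in $H^1$ away from $a$.

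There are arbitrarily small circles around $a$ on which subsequences converge uniformly to a map of degree one. So, along a diagonal subsequence, $z_R$ has a zero $a_R\to a$. Fix $\rho<1-|a|$. Apply Lemma~\ref{l:poho} to $v_R$ in the disc with center $Ra_R$ and radius $R(\rho-|a_R-a|)$. With \eqref{eq:energyV} and lower semicontinuity outside $B_\rho(a)$, we obtain
\[
I_{F_1}(R)\ge2\pi\log(\rho R)+\gamma_*+\int_{B_1\setminus B_\rho(a)}|Du|^2\di x-o(1).
\]
Extend $u|_{B_1}$ by $U$. The extension has degree one on almost every circle centered at $a$. Thus, for large $L$,
\[
2\pi\log\frac L\rho\le\int_{B_1\setminus B_\rho(a)}|Du|^2\di x+2\pi\log(L+1).
\]
Letting $L\to\infty$ shows that the integral is at least $-2\pi\log\rho$. Therefore $\gamma_{F_1}\ge\gamma_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:vortex}}

Since $U-V\in L^2(\R^2)$, the functional
\[
\mathcal R(z)=\int_{\R^2}|Dz|^2+2(U-V)\cdot z+(1-|V+z|)^2-(1-f)^2\di x
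\]
is continuous on $H^1(\R^2;\R^2)$. For $z\in C^\infty_c$, Proposition~\ref{p:core} and \eqref{eq:energyV} give
\[
\mathcal R(z)=\int_{\R^2}e(V+z)-e(V)\di x=\lim_{R\to\infty}\int_{B_R}e(Y_R+z)-e(Y_R)\di x\ge0 .
\]
Hence $\mathcal R\ge0$ on $H^1$.

Let $\kappa$ be the kernel of $(1-\Delta)^{-1}$. It is positive and radial, has integral one, and decays exponentially. Put $\varphi=u-U$, $z=\kappa*\varphi$ and $v=\kappa*u=V+z$. Expanding the squares and using $\|Dz\|^2+\|z-\varphi\|^2=\int\varphi\cdot(\varphi-z)$, we get
\begin{multline}\label{eq:bessel}
\frac12\iint_Q\kappa(x-y)\big(|u(x)-u(y)|^2-|U(x)-U(y)|^2\big)\di x\di y\\
=\int\varphi\cdot(\varphi-z)+2\varphi\cdot(U-V)\di x=\mathcal R(z)+2\int|v|-u\cdot v\di x\ge0 .
\end{multline}

Suppose that equality holds. Then $v=|v|u$ and $\mathcal R(z)=0$, so $v$ minimizes $\int e$ in every disc. Since $v$ has degree one on large circles, it vanishes at some point $a$. The maps $z$ and $Dz$ decay exponentially and $e(V)=O(|x|^{-2})$, so
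\[
\int_{B_\rho(a)}e(v)\di x-\int_{B_\rho}e(V)\di x\to\mathcal R(z)=0\qquad\text{as }\rho\to\infty .
\]
By Lemma~\ref{l:poho}, $u=v/|v|$ is constant along almost every ray from $a$. Since $u=U$ outside $B$, this forces $a=0$ and $u=U$.

Now let $u\ne U$. Then \eqref{eq:bessel} is strict. Applying it to $u(t\,\cdot)$, we see that it remains strict with the kernel $\kappa((x-y)/t)$, for every $t>0$. Finally, $\int_0^\infty\kappa(h/t)\,t^{-3-2s}\dd t=c_s|h|^{-2-2s}$ with $c_s\in(0,\infty)$. Since the energy of $U$ on $Q$ is finite, integration in $t$ gives the strict inequality of the theorem.\qed

\section{Proof of Theorem~\ref{t:second}}\label{s:second}

Throughout this section $n=2$. Note that $\Theta_k-2\pi\Lambda_k$ is bounded.

\subsection{Proof of claim (i)}

Set $H_k(t)=G_k(t)-2\pi N|\log\sigma_k(t)|$. We have $G_k\ge0$ and $\delta_k^2E_k(u_k)\to0$. So \eqref{eq:Gavg} and \eqref{eq:logavg} give
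\begin{equation}\label{eq:H}
\int_0^{\delta_k^2}H_k\di\nu_k\le E_k(u_k)-2\pi N\Lambda_k+o(1).
\end{equation}
Since $\nu_k((0,\delta_k^2))\to1$, there are $t_k\in(0,\delta_k^2)$ with $H_k(t_k)\le C$.

For any such $t_k$, the maps $v_k=(1-t_k^2\Delta)^{-1}u_k$ satisfy
\begin{equation}\label{eq:vk}
\|v_k-u_k\|^2\le Ct_k^2|\log t_k|\to0,\qquad\jac(v_k)\to\pi\mu\text{ in }\flute(A),
\end{equation}
where the second assertion is Lemma~\ref{l:jac}(b). By \eqref{eq:GGL} and $\sigma\le\tau_1\le2\sigma$, Proposition~\ref{p:GL2} applies to $v_k$ with $F=F_1$ and $\tau_k=\tau_1(t_k)$. This proves the claim.\qed

\subsection{Proof of claim (ii)}

We may assume that the lower limit is a limit and is not $+\infty$. Then $\W(u)<\infty$ by claim (i). Split $(0,\delta_k^2)$ into
\[
T_k^-=\{t:t\le\delta_k\e_k\},\qquad T_k^0=\{t:\delta_k\e_k<t\le\e_k/\delta_k\},\qquad T_k^+=\{t:t>\e_k/\delta_k\}.
\]
Since $\delta_k^{\delta_k}\to1$,
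\begin{equation}\label{eq:weights}
\nu_k(T_k^-)=\e_k^{2\delta_k}+o(1),\qquad\nu_k(T_k^0)=o(1),\qquad\nu_k(T_k^+)=1-\e_k^{2\delta_k}+o(1).
\end{equation}
With the convention $\inf\emptyset=+\infty$, we claim that
\begin{equation}\label{eq:three}
\begin{aligned}
\liminf_k\,\inf_{T_k^-}H_k&\ge\W(u)+N\gamma,\\
\liminf_k\,\inf_{T_k^0}H_k&\ge\W(u)+N\gamma_*-2\pi N\log2,\\
\liminf_k\,\inf_{T_k^+}H_k&\ge\W(u)+N\gamma_* .
\end{aligned}
\end{equation}
It suffices to consider, along an arbitrary subsequence, points $t_k$ in the relevant set such that $H_k(t_k)$ has a limit in $[-\infty,\infty)$. By \eqref{eq:vk}, the corresponding maps $v_k$ converge to $u$. By \eqref{eq:GGL} and Proposition~\ref{p:GL2}, along a further subsequence and for $m=1,2$,
\[
H_k(t_k)\ge\W(u)+N\gamma_{F_m}-2\pi N\log\frac{\tau_m(t_k)}{\sigma_k(t_k)}-o(1).
\]
On $T_k^-$ we take $m=2$, because $\tau_2/\sigma\to1$ there and $\gamma_{F_2}=\gamma$. On the other two sets we take $m=1$ and use Proposition~\ref{p:core}. We have $\tau_1/\sigma\le2$ on $T_k^0$ and $\tau_1/\sigma\to1$ on $T_k^+$. This proves \eqref{eq:three}.

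Inserting \eqref{eq:weights} and \eqref{eq:three} into \eqref{eq:H}, we conclude that
\[
E_k(u_k)-2\pi N\Lambda_k\ge\W(u)+N\big(\e_k^{2\delta_k}\gamma+(1-\e_k^{2\delta_k})\gamma_*\big)-o(1),
\]
which is the claim.\qed

\subsection{Proof of claim (iii)}

The phases $\phi_i$ in \eqref{eq:phase} belong to $H^1$. Points have zero capacity, so each $\phi_i$ can be made constant near $a_i$ by a compactly supported perturbation that is small in $H^1$. By \eqref{eq:phase}, this changes $\W(u)$ arbitrarily little. By a diagonal argument, we may thus assume that $u=O_iU(\cdot-a_i)$ in disjoint discs $B_\rho(a_i)\subset\Omega$, with $O_i\in\mathrm O(2)$ and $\rho<1$. Then
\begin{equation}\label{eq:exact}
\int_{\R^2_r}|Du|^2\di x=\W(u)+2\pi N|\log r|\qquad\text{for }r\le\rho .
\end{equation}

Fix $R>1$, and let $Z_R$ be a minimizer for $I_W(R)$ with $|Z_R|\le1$. For $r\le\rho/R$ and $Z\in\{Y_R,Z_R\}$, let $u[Z,r]$ equal $O_iZ((x-a_i)/r)$ in each $B_{Rr}(a_i)$ and $u$ elsewhere. Define $u_k=u[Z_R,\e_k]$ if $\e_k>0$, and $u_k=u$ if $\e_k=0$. Clearly $u_k\to u$ in $L^2$. Below, $o_R(1)$ denotes quantities independent of $k$ and $t$ that vanish as $R\to\infty$.

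For $t\le\e_k$, test \eqref{eq:K} with $z=u_k$. We have $\e_k^{-2s_k}=\nu_k((0,\e_k))\,\e_k^{-2}$. So \eqref{eq:exact} and \eqref{eq:core} give
\[
\int_0^{\e_k}K_t(u_k)\di\nu_k+\frac1{\e_k^{2s_k}}\int_\Omega W(u_k)\di x\le\e_k^{2\delta_k}\big(\W(u)+2\pi N|\log\e_k|+N\gamma+o_R(1)\big).
\]
This contribution is absent if $\e_k=0$.

For $\e_k<t\le\rho/R$, test with $z=u[Y_R,t]$. In $B_R$ we have $|Y_R-U|=1-|Y_R|$, and $u_k$ differs from $u$ only in the discs $B_{R\e_k}(a_i)$. By \eqref{eq:exact} and \eqref{eq:energyV},
\[
K_t(u_k)\le\W(u)+2\pi N|\log t|+N\gamma_*+o_R(1)+4\pi NR^2\frac{\e_k^2}{t^2}.
\]
The last term is negligible, because $\int_{\e_k}^1(\e_k/t)^2\dd\nu_k\le\delta_k/s_k$.

For $t>\rho/R$, monotonicity bounds $K_t(u_k)$ independently of $k$, and $\nu_k((\rho/R,1))\to0$. Adding the three contributions and using Lemma~\ref{l:avg} and \eqref{eq:logavg}, we obtain
\[
\limsup_k\big(E_k(u_k)-N\Theta_k\big)\le\W(u)+o_R(1).
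\]

Let $z_k$ be the test map used above for $t=\delta_k^2$. It satisfies condition (a) of Lemma~\ref{l:jac}, and $j(z_k)\to j(u)$ in $L^1(A)$. Since $\jac(u)=\pi\mu$ in $A$, \eqref{eq:conv2} holds. A diagonal argument as $R\to\infty$ completes the proof.\qed

\subsection{Proof of Corollary~\ref{c:min}}

By Lemma~\ref{l:map}, $\inf_\D\W<\infty$. Theorem~\ref{t:second}(iii) gives
\[
\limsup_k\big(\inf E_k-|d|\,\Theta_k\big)\le\inf_\D\W .
\]
Minimizers $u_k$ exist by the direct method. By Theorem~\ref{t:first}, every subsequence has a further subsequence along which $\jac^{s_k}(u_k)\fto\pi\mu$, with $\mu\in\X$ and $\M(\mu)\le|d|$. As $\mu(\overline\Omega)=d$, in fact $\M(\mu)=|d|$. By claims (i) and (ii) of Theorem~\ref{t:second}, after one more extraction $u_k\to u\in\D$ in $L^2$, and
\[
\liminf_k\big(E_k(u_k)-|d|\,\Theta_k\big)\ge\W(u).
\]
Hence $u$ minimizes $\W$ in $\D$, and the expansion holds along this subsequence. Since the initial sequence was arbitrary, the proof is complete.\qed

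\begin{thebibliography}{99}

\bibitem{ABO03} G.~Alberti, S.~Baldo, G.~Orlandi, \emph{Functions with prescribed singularities}, J. Eur. Math. Soc. \textbf{5} (2003), 275--311.

\bibitem{ABO} G.~Alberti, S.~Baldo, G.~Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. \textbf{54} (2005), 1411--1472.

\bibitem{ABSS} R.~Alicandro, A.~Braides, M.~Solci, G.~Stefani, \emph{Topological singularities arising from fractional-gradient energies}, arXiv:2309.10112.

\bibitem{AP} R.~Alicandro, M.~Ponsiglione, \emph{Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach}, J. Funct. Anal. \textbf{266} (2014), 4890--4907.

\bibitem{Ba} M.~Badran, \emph{Harmonic maps to the circle with higher dimensional singular set}, arXiv:2411.14186.

\bibitem{BL} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

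\bibitem{BBH} F.~Bethuel, H.~Brezis, F.~H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{CFP1} M.~Caselli, M.~Freguglia, N.~Picenni, \emph{A nonlocal approximation of the area in codimension two}, arXiv:2406.13696.

\bibitem{CFP2} M.~Caselli, M.~Freguglia, N.~Picenni, \emph{Another look at a notion of fractional mass in codimension two}, arXiv:2607.00810.

\bibitem{CLWY} H.-G.~Chen, Y.~Liu, J.~Wei, W.~Yang, \emph{On Brezis' open problem 2.2}, arXiv:2608.15957.

\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{IN} R.~Ignat, L.~Nguyen, \emph{Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\ge2$}, arXiv:2609.35398.

\bibitem{JS} R.~L.~Jerrard, H.~M.~Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations \textbf{14} (2002), 151--191.

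\bibitem{LM} L.~Lassoued, P.~Mironescu, \emph{Ginzburg--Landau type energy with discontinuous constraint}, J. Anal. Math. \textbf{77} (1999), 1--26.

\bibitem{MP} V.~Millot, M.~Pegon, \emph{Minimizing $1/2$-harmonic maps into spheres}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~55.

\bibitem{MPi} V.~Millot, A.~Pisante, \emph{Symmetry of local minimizers for the three-dimensional Ginzburg--Landau functional}, J. Eur. Math. Soc. \textbf{12} (2010), 1069--1096.

\bibitem{Mi} P.~Mironescu, \emph{Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323} (1996), 593--598.

\bibitem{St} R.~S.~Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem{VV} J.~Van Schaftingen, B.~Van Vaerenbergh, \emph{Asymptotic behavior of minimizing $p$-harmonic maps when $p\nearrow2$ in dimension $2$}, arXiv:2301.06955.

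\end{thebibliography}

\end{document}
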